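\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,float}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\Car}{{\mathsf C}}
\newcommand{\PGU}{{\rm PGU}}
\newcommand{\PG}{{\rm PG}}
\newcommand{\Jac}{{\rm Jac}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\rk}{{\rm rank}\,}
\newcommand{\ord}{{\rm ord}}
\newcommand{\diag}{{\rm diag}}
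\newcommand{\res}[1]{\langle #1\rangle}

\begin{document}

\title{On the Jacobians of quotients of the Hermitian curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dalla Volta, Montanucci and Zini studied the genus of the quotient $\cH_q/G$ of the Hermitian curve, $q=p^n$, when $G$ stabilizes a self-polar triangle, and when $q$ is even and $G$ stabilizes a pole-polar pair. We pass from the genus to the Jacobian. If $G$ stabilizes a self-polar triangle or contains no elations, and the genus is at least $2$, we determine the Jacobian up to isomorphism over $\bar\F_p$: it is a product, with explicit exponents, of fixed abelian varieties whose dimensions divide $n$. For subgroups of the stabilizer of a pole-polar pair, and then for every $G\le\PGU(3,q)$, we give an explicit presentation of the Dieudonn\'e module, in all characteristics. We also prove a formula for the $a$-number which covers both families and every quotient of genus at least $q/2$. Finally we show that, unlike the genus, the Ekedahl--Oort type and the $a$-number are not in general determined by the conjugacy classes of the elements of $G$.
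\end{abstract}

\section{Introduction}

Let $q=p^n$ with $p$ prime. A projective, non-singular, absolutely irreducible curve of genus $g$ over $\F_{q^2}$ is maximal when it has $q^2+1+2gq$ rational points; see \cite[Chapter 10]{HKT}. The basic example is the Hermitian curve $\cH_q$, of genus $q(q-1)/2$ and with automorphism group $\PGU(3,q)$. All its quotients $\cH_q/G$ are again maximal.

The genera of these quotients have been studied since \cite{GSX}. Dalla Volta, Montanucci and Zini \cite{DVMZ} treated the subgroups of the stabilizer $\cM_1$ of a self-polar triangle and, for $q$ even, those of the stabilizer $\cM_2$ of a point of $\PG(2,q^2)\setminus\cH_q$ and its polar line. Other families are treated in \cite{BMXY,MZ1}, and the list of genera for $q\equiv1\pmod4$ is given in \cite{MZ2}. Plane models for all quotients are constructed in \cite{MW}.

The Jacobian of a maximal curve is supersingular, so over $\bar\F_p$ the genus records only its isogeny class. The isomorphism class is much finer. It determines the Dieudonn\'e module, whose reduction modulo $p$ is equivalent to the Ekedahl--Oort type, and this in turn determines the genus and the $a$-number. The earlier results on these invariants which are closest to ours are the following.
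\begin{itemize}
\item For $\cH_q$ itself, the $a$-number is due to Gross \cite{Gr} and the Ekedahl--Oort type to Pries and Weir \cite{PW}. The crystalline cohomology with its group action is studied in \cite{HJ,Du}. Restrictions on product decompositions of the Jacobian are obtained in \cite{PW,AP}.
\item Pries and Ulmer \cite{PU} determined the Ekedahl--Oort types of Fermat curves and of their quotients $y^d=x(1-x)$.
\item The $a$-number is known for several families given by explicit equations, see for instance \cite{MS,FvB,At}. The ranks of the powers of the Cartier operator on van der Geer--van der Vlugt curves are computed in \cite{ATV}. For general Artin--Schreier covers, the ramification only gives bounds on the $a$-number \cite{BC}.
\end{itemize}

We refine the genus computations of \cite{DVMZ} as follows.
\begin{enumerate}
\item Suppose that $q$ is odd and $G$ contains no elations, or that $q$ is even and $4\nmid|G|$. This includes every $G\le\cM_1$. If the genus is at least $2$, there is an isomorphism of unpolarized abelian varieties
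$$\Jac(\cH_q/G)\cong\prod_c A_c^{m_c}.$$
The factors $A_c$ do not depend on $G$, and the exponents $m_c$ are given by explicit sums over $G$ (Theorem \ref{main}).
\item For every $q$ and every $G\le\cM_2$ of order divisible by $p$, we describe the Dieudonn\'e module of $\cH_q/G$ by means of explicit functions on $\F_{q^2}^*$ (Theorem \ref{pole}). From this we derive a presentation valid for every $G\le\PGU(3,q)$ (Theorem \ref{all}).
\item We compute the $a$-number of $\cH_q/G$ for all $G$, except for certain groups which fix a point of $\cH_q$, are not conjugate into $\cM_2$, and give genus less than $q/2$ (Theorems \ref{main} and \ref{anumber}).
\end{enumerate}
The answers in 1 and 3, like the genus, depend only on the number of elements of $G$ in each conjugacy class of $\PGU(3,q)$. Propositions \ref{noEO} and \ref{noa} show that neither extends to all $G$ in this form. The answers in 2 use $G$ itself, and we do not decompose those modules into indecomposables.

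Section \ref{sec:prel} fixes notation and recalls the results we use. Section \ref{sec:graded} studies the direct summands of the Dieudonn\'e module of $\cH_q$. Sections \ref{sec:noel}, \ref{sec:pole} and \ref{sec:all} prove the results above, and Section \ref{sec:ex} contains examples.

\section{Preliminary results}\label{sec:prel}

We work over $\K=\bar\F_p$. Let $W$ be the ring of Witt vectors of $\K$, $\varphi$ its Frobenius automorphism, and $[a]\in W$ the Teichm\"uller lift of $a\in\K$. For $j\in\Z$, $\res{j}$ is the least non-negative residue of $j$ modulo $p$. The group $\Gamma=\PGU(3,q)$ acts on the function field of $\cH_q$ by linear substitutions. We use the models
\begin{equation}\label{M1}
X^{q+1}+Y^{q+1}+Z^{q+1}=0,
\end{equation}
\begin{equation}\label{M2}
Y^qZ+YZ^q=X^{q+1},\qquad x=X/Z,\quad y=Y/Z.
\end{equation}
If $\cP_m$ denotes the space of forms of degree $m$ in $X,Y,Z$, then $H^0(\cH_q,\Omega)\cong\cP_{q-2}\otimes\det$. In the model \eqref{M2}, a form $f$ corresponds to $f(x,y,1)\,dx$.

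In that model, the stabilizer of $P_\infty=(0,1,0)$ is $U\rtimes T$, where $U$ and $T$ consist of the maps
$$u_{\beta,\gamma}:(x,y)\mapsto(x+\beta,\,y+\beta^qx+\gamma),\qquad t_a:(x,y)\mapsto(ax,\,a^{q+1}y),$$
with $\beta,\gamma\in\F_{q^2}$, $\gamma^q+\gamma=\beta^{q+1}$ and $a\in\F_{q^2}^*$; see \cite{GSX}. The group $U$ is a Sylow $p$-subgroup of $\Gamma$. Its elations are the nontrivial elements of $E=\{u_{0,\gamma}\}$. If $q$ is even, every involution is an elation.

For $\sigma\ne1$, let $i(\sigma)$ be the contribution of $\sigma$ to the degree of the different in the Riemann--Hurwitz formula.

\begin{theorem}\label{types}{\rm (\cite[Lemma 2.2, Theorem 2.7]{MZRS})}
Let $1\neq\sigma\in\Gamma$. If $\sigma$ is a $p$-element, it fixes exactly one point of $\cH_q$, and $i(\sigma)$ is $q+2$ for an elation and $2$ otherwise. Any other element of order divisible by $p$ has $i(\sigma)=1$. If $p\nmid\ord(\sigma)$, then $i(\sigma)\in\{0,2,3,q+1\}$ is the number of fixed points of $\sigma$ on $\cH_q$.
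\end{theorem}

Whenever $G\le\Gamma$ has order divisible by $p$, we conjugate it so that $S=G\cap U$ is a Sylow $p$-subgroup and the stabilizer of $P_\infty$ in $G$ is $N=S\rtimes C$ with $C\le T$. We write
$$|C|=d,\qquad |S\cap E|=p^w,\qquad |S|=p^{v+w}.$$
Thus $G$ contains an elation if and only if $w\ge1$. Theorem \ref{types} gives
\begin{equation}\label{genusS}
g(\cH_q/S)=\frac{q(q-p^w)}{2p^{v+w}}.
\end{equation}

The Dieudonn\'e module of a curve $\cX$, or of its Jacobian, is $\D(\cX)=H^1_{\rm cris}(\cX/W)$. It is a free $W$-module of rank $2g$ with a $\varphi$-linear operator $F$ and a $\varphi^{-1}$-linear operator $V$ such that $FV=VF=p$. On $\D(\cX)/p=H^1_{\rm dR}(\cX)$ we have $\ker F={\rm im}\,V=H^0(\cX,\Omega)$. The quotient by this subspace is dual to $H^0(\cX,\Omega)$, and $V$ induces the Cartier operator $\Car$ on $H^0(\cX,\Omega)$; see \cite[Section 5]{Oda}. The $a$-number $a(\cX)$ is the dimension of $\ker\Car$. We put $\D=\D(\cH_q)$. By the Lefschetz formula, the character of $\Gamma$ on $\D$ is
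\begin{equation}\label{chi}
\chi(1)=q(q-1),\qquad \chi(\sigma)=2-i(\sigma)\quad(\sigma\ne1).
\end{equation}

\begin{lemma}\label{inv}
For every $G\le\Gamma$, pull-back identifies $\D(\cH_q/G)$ with $\D^G$.
\end{lemma}

\begin{proof}
The kernel of the pull-back modulo $p$ is stable under $F$. It contains no nonzero holomorphic differential, because the cover is separable, so $F$ is injective on it. As $\cH_q/G$ is supersingular, $F$ is nilpotent modulo $p$, and the kernel is zero. Hence the pull-back is injective with torsion-free cokernel. Its image lies in $\D^G$ and contains $|G|\,\D^G$, since push-forward followed by pull-back is $\sum_{\sigma\in G}\sigma$.
\end{proof}

For a function $\theta$ on the elements of order prime to $p$, put
$$\mu_G(\theta)=\frac1{|G|}\sum_{\sigma\in G,\ p\,\nmid\,\ord(\sigma)}\theta(\sigma).$$
We use the following standard facts of modular representation theory; see \cite{Se} for background.
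\begin{itemize}
\item[(P1)] A $\K G$-module, or a $\Z_pG$-lattice, is projective if and only if it is free over a Sylow $p$-subgroup. This holds if and only if $\sum_{\sigma\in G}\sigma f\sigma^{-1}=1$ for some linear endomorphism $f$.
\item[(P2)] A finite-dimensional module $L$ over a $p$-group $S$ is free if and only if $\sum_{\sigma\in S}\sigma$ has rank at least $\dim L/|S|$ on $L$.
\item[(P3)] If $L,L'$ have Brauer characters $\theta,\theta'$ and one of them is projective, then $\dim\Hom_G(L,L')=\mu_G(\theta^\vee\theta')$, where $\theta^\vee(\sigma)=\theta(\sigma^{-1})$.
\end{itemize}

\section{Direct summands of the Dieudonn\'e module of $\cH_q$}\label{sec:graded}

Let $\cW$ be the set of the $2^n$ sequences $c=(c_i)_{i\in\Z}$ with $c_i\in\{0,1\}$ and $c_{i+n}=1-c_i$. The shift $c^+$ is defined by $c^+_i=c_{i+1}$. The least period of $c$ is $2\ell(c)$, where $n/\ell(c)$ is an odd integer, and each period contains $\ell(c)$ ones. Let $\cR$ be a set of representatives of the shift orbits, chosen with $c_0=1$.

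Let $D_c$ be the Dieudonn\'e module with basis $e_i$, $i\in\Z/2\ell(c)$, and
$$Ve_{i-1}=p^{1-c_i}e_i,\qquad Fe_i=p^{c_i}e_{i-1}.$$
All its slopes are $1/2$. Hence $D_c$ is the Dieudonn\'e module of a supersingular abelian variety of dimension $\ell(c)$. We fix one and call it $A_c$.

We call a Dieudonn\'e module $D$ \emph{graded} if $D=\bigoplus_{c\in\cW}D[c]$ as a $W$-module, with $VD[c]=p^{1-c_1}D[c^+]$. In this case we put $L_c(D)=D[c]/pD[c]$. The $a$-number of $D$ is the sum of the ranks of the $D[c]$ with $(c_0,c_1)=(1,0)$.

\begin{lemma}\label{graded}
Let $D$ be graded.
\begin{itemize}
\item[(i)] $D\cong\bigoplus_{c\in\cR}D_c^{\,\rk D[c]}$.
\item[(ii)] Taking the $(c,c)$-component modulo $p$ makes $L_c$ an additive functor with respect to all homomorphisms of Dieudonn\'e modules between graded modules.
\item[(iii)] If $e\in\End(D)$ is idempotent, then $eD$ admits a grading, and $L_c(eD)$ is the image of $L_c(e)$.
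\item[(iv)] If a finite group $G$ acts on $D$ and $L_c(D)$ is projective over $\K G$ for all $c\in\cR$, then $D^G$ admits a grading, and $L_c(D^G)\cong L_c(D)^G$ for $c\in\cR$.
\end{itemize}
\end{lemma}

\begin{proof}
{\it (i)}: the map $\Phi=p^{c_1-1}V:D[c]\to D[c^+]$ is a semilinear bijection. By Lang's theorem, $D[c]$ has a basis fixed by $\Phi^{2\ell(c)}$. The $\Phi$-orbit of each basis vector spans a copy of $D_c$.

{\it (ii)}: let $f:D\to D'$ have components $f_{c'c}:D[c]\to D'[c']$. Since $fV=Vf$, the component of $f$ between the $j$-th shifts of $c$ and $c'$ is
\begin{equation}\label{shift}
p^{\sum_{i=1}^j(c_i-c'_i)}\,\Phi^jf_{c'c}\Phi^{-j}.
\end{equation}
This map is integral. So $f_{c'c}\not\equiv0\pmod p$ implies $\sum_{i=1}^jc'_i\le\sum_{i=1}^jc_i$ for all $j\geq1$. These inequalities define a partial order on $\cW$. Thus all homomorphisms are block triangular modulo $p$, and their diagonal blocks multiply.

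{\it (iii)}: by \eqref{shift}, the block $f_{cc}$ of an endomorphism commutes with $\Phi^{2\ell(c)}$. In the basis of {\it (i)} it is therefore a matrix over $W(\F_{p^{2\ell(c)}})$. Conversely, any choice of such matrices for $c\in\cR$ extends to an endomorphism preserving the grading. Hence the functors $L_c$, $c\in\cR$, map $\End(D)$ onto a product of matrix algebras over the fields $\F_{p^{2\ell(c)}}$. Let $J$ be the kernel. Its elements are strictly triangular modulo $p$, so $1+J$ consists of units. The image of $e$ lifts to an idempotent $e'$ preserving the grading. Then $u=e'e+(1-e')(1-e)\in1+J$ satisfies $ue=e'u$, so $eD\cong e'D$ is graded. The last claim follows from {\it (ii)}.

{\it (iv)}: the form of $L_c(D)$ over $\F_{p^{2\ell(c)}}$ is projective as well. By (P1) and the surjectivity just proved, there is $f\in\End(D)$ with $u=\sum_{\sigma\in G}\sigma f\sigma^{-1}\in1+J$. The unit $u$ commutes with $G$. The endomorphism $e=u^{-1}\sum_{\sigma\in G}\sigma f$ maps $D$ into $D^G$ and is the identity on $D^G$. In the same way $L_c(e)$ is a projection onto $L_c(D)^G$. Now apply {\it (iii)}.
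\end{proof}

The next lemma is an instance of the strong approximation argument behind the theorem of Deligne, Ogus and Shioda on products of supersingular elliptic curves; compare \cite{Yu}.

\begin{lemma}\label{AV}
Let $A$ be a supersingular abelian variety of dimension $g\ge2$ with Dieudonn\'e module $\bigoplus_{c\in\cR}D_c^{m_c}$. Then $A\cong\prod_{c\in\cR}A_c^{m_c}$.
\end{lemma}

\begin{proof}
Let $A'$ be the product. The ring $O=\End(A)$ is an order in the algebra of $g\times g$ matrices over the rational quaternion algebra ramified at $p$ and $\infty$. Over a large finite field, the Frobenius endomorphisms of $A$ and $A'$ are multiplication by the same integer. So Tate's theorem gives $\Hom(A,A')\otimes\Z_l=\Hom(A[l^\infty],A'[l^\infty])$ for every prime $l$, and likewise for $O$. Since $A[l^\infty]\cong A'[l^\infty]$ for all $l$, the $O$-module $\Hom(A,A')$ is locally free of rank one.

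As $g\ge2$, strong approximation holds for the group of elements of reduced norm one \cite[Theorem 7.12]{PR}. Hence such modules are classified by $\prod_l\Z_l^*/{\rm Nrd}(O_l^*)$. For $l\ne p$, $O_l$ is a full matrix ring over $\Z_l$. An element $z\in W(\F_{p^{2\ell(c)}})$ acts on $D_c$ by $e_i\mapsto\varphi^{-i}(z)e_i$. So $O_p$ contains the ring of integers of an unramified \'etale algebra of degree $2g$. On this algebra the reduced norm is the usual norm, which is surjective on units. Therefore $\Hom(A,A')$ is free. A generator is an isomorphism on every $l$-divisible group, hence an isomorphism.
\end{proof}

Let $Q_\delta$ be the part of degree $\delta$ of $\K[X,Y,Z]/(X^p,Y^p,Z^p)$, and let $\tau_\delta$ be the sum of the monomials of degree $\delta$ in three variables with all exponents less than $p$. For $\sigma\in\Gamma$ of order prime to $p$, let $\lambda_1,\lambda_2,\lambda_3$ be the Teichm\"uller lifts of the eigenvalues of a unitary matrix representing $\sigma$. For $c\in\cW$ with $c_0=1$, define
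\begin{equation}\label{chic}
\delta_i=p-1-c_i+pc_{i+1},\qquad
\chi_c(\sigma)=\lambda_1\lambda_2\lambda_3\prod_{i=0}^{n-1}\tau_{\delta_i}\big(\lambda_1^{p^i},\lambda_2^{p^i},\lambda_3^{p^i}\big).
\end{equation}
This is homogeneous of degree $q+1$, so it does not depend on the matrix chosen. Let $\alpha$ be the sum of the $\chi_c$ with $(c_0,c_1)=(1,0)$. If $H_m$ is the complete symmetric polynomial of degree $m$, the proof below shows that
$$\alpha(\sigma)=\lambda_1\lambda_2\lambda_3\,H_{p-2}(\lambda_1,\lambda_2,\lambda_3)\,H_{q/p-1}(\lambda_1^p,\lambda_2^p,\lambda_3^p).$$

The following description of $\D$ is essentially known \cite{Du,PW}, and the sequences $c$ are the carry patterns of \cite{Do}. We prove it in the form we need. The symbol $\partial^{(s)}$ denotes the $s$-th Hasse derivative with respect to $y$.

\begin{proposition}\label{herm}
\begin{itemize}
\item[(i)] $\D$ has a grading which, in the model \eqref{M1}, is preserved by the monomial matrices of $\Gamma$.
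\item[(ii)] For $c_0=1$, the $\Gamma$-module $L_c=L_c(\D)$ is $\det\otimes\bigotimes_{i=0}^{n-1}Q_{\delta_i}^{(p^i)}$, where the superscripts denote Frobenius twists. Its Brauer character is $\chi_c$, and that of $\ker\Car$ is $\alpha$.
\item[(iii)] Let $1\le r\le n$. In the model \eqref{M2}, a differential $\sum_ix^if_i(y)\,dx$ of total degree at most $q-2$ is killed by $\Car^r$ if and only if $\partial^{(s_i)}f_i=0$ for all $i$, where $s_i$ is the least non-negative residue of $-1-i$ modulo $p^r$.
\end{itemize}
\end{proposition}

\begin{proof}
{\it (i)}: to a triple $\mathbf k=(k_1,k_2,k_3)$ with $0\le k_j\le q-1$ attach the character $\prod\lambda_j^{k_j+1}$ of the diagonal matrices. The monomials in $H^0(\cH_q,\Omega)$ give the triples with sum $q-2$. The inverse characters, $k_j\mapsto q-1-k_j$, give those with sum $2q-1$. So $\D$ is the direct sum of eigenlines $We_{\mathbf k}$ for these distinct characters. Define $h(\mathbf k)\in\{0,1\}$ by $\sum k_j=2q-1-(q+1)h(\mathbf k)$.

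By semilinearity, $V$ divides characters by $p$. This sends $\mathbf k$ to the triple $\mathbf k^+$ given by
$$pk_j^+=k_j-\res{k_j}+q(p-1-\res{k_j}).$$
In other words, the lowest $p$-adic digit of $k_j$ is complemented and moved to the top. Since $V\D/p\D=H^0(\cH_q,\Omega)$, we have $V(We_{\mathbf k})=p^{1-h(\mathbf k^+)}We_{\mathbf k^+}$. The $n$-th iterate of $\mathbf k\mapsto\mathbf k^+$ is $k_j\mapsto q-1-k_j$. So the values of $h$ on the iterates of $\mathbf k$ form a sequence $c\in\cW$. Let $\D[c]$ be the sum of the eigenlines with sequence $c$. This is a grading, and it is invariant under permutations of the coordinates.

{\it (ii)}: summing the displayed equation over $j$ gives $\sum\res{k_j}=p-1-c_0+pc_1$. Applying this to the iterates, we see that $\mathbf k$ has sequence $c$ exactly when the $i$-th digits of $k_1,k_2,k_3$ have sum $\delta_i$ for $0\le i<n$. So $L_c$ is spanned by the monomials $\prod M_i^{p^i}$, where $M_i$ has degree $\delta_i$ and exponents less than $p$. Apply a linear substitution to each $M_i$ and expand. If in some term $i$ is the first index at which an exponent is at least $p$, then the $i$-th digits of that term have sum less than $\delta_i$. Such a term is discarded by the projection to $L_c$, and all other terms lie in $L_c$. This is the stated action. Finally, $\ker\Car$ is the sum of the $L_c$ with $(c_0,c_1)=(1,0)$, on which $\Gamma$ acts block triangularly.

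{\it (iii)}: the kernel of $\Car^r$ is spanned by the monomials with $c_t=0$ for some $t\in\{1,\dots,r\}$. The residues of $k_1,k_2,k_3$ modulo $p^t$ have sum $\sum_{i<t}\delta_ip^i=p^t-2+p^tc_t$. So the monomials with $c_t=0$ span $\cP_{p^t-2}\cdot(\cP_{q/p^t-1})^{p^t}$, a space which does not depend on the coordinates. In the model \eqref{M2} it is spanned by the $x^iy^jdx$ with $(i\bmod p^t)+(j\bmod p^t)\le p^t-2$, that is, with $(j\bmod p^t)<(s_i\bmod p^t)$. By Lucas' theorem, this holds for some $t\le r$ if and only if $p$ divides $\binom{j}{s_i}$.
\end{proof}

We can now compare any quotient with the quotient by a point stabilizer.

\begin{proposition}\label{red}
If $p$ divides $|G|$, then
$$\D(\cH_q/N)\cong\D(\cH_q/G)\oplus\bigoplus_{c\in\cR}D_c^{\,\mu_N(\chi_c)-\mu_G(\chi_c)},$$
and $a(\cH_q/G)-\mu_G(\alpha)=a(\cH_q/N)-\mu_N(\alpha)$.
\end{proposition}

\begin{proof}
By Theorem \ref{types}, $S$ acts freely on the points $P\ne P_\infty$ of the orbit $G/N$ of $P_\infty$. Hence $[G:N]\equiv1\pmod p$ and $\Z_p[G/N]=\Z_p\oplus\Pi$, where $\Pi$ has the differences $P-P_\infty$ as a basis. The module $\Pi$ is free over $S$, so it is projective over $\Z_pG$. We obtain $\D^N=\D^G\oplus\Hom_G(\Pi,\D)$.

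Write $\Pi$ as the image of an idempotent matrix over $\Z_pG$. The same matrix cuts out $\Hom_G(\Pi,\D)$ from a power of $\D$, and $\Hom_G(\Pi,L_c)$ from a power of $L_c$. By Lemma \ref{graded}{\it (iii)}, $\Hom_G(\Pi,\D)$ is graded, with ranks $\dim\Hom_G(\Pi,L_c)$. For $c_0=1$ this dimension is $\mu_N(\chi_c)-\mu_G(\chi_c)$, by (P3) and Frobenius reciprocity. Both claims now follow from Lemma \ref{inv}.
\end{proof}

\section{$G$ stabilizes a self-polar triangle or contains no elations}\label{sec:noel}

The main point is that, in the absence of elations, wild ramification does not destroy the grading.

\begin{lemma}\label{free}
Let $q$ be odd and let $S\le U$ satisfy $S\cap E=1$. Then $L_c$ is a free $\K S$-module for every $c\in\cW$ with $c_0=1$.
\end{lemma}

\begin{proof}
The group $S$ is abelian, so $\beta^q\beta'=\beta\beta'^q$ for any two of its elements. After conjugation by $T$, it lies in the elementary abelian group
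$$U_1=\{u_{\beta,\,\beta^2/2+\lambda}\mid\beta\in\F_q,\ \lambda^q+\lambda=0\},$$
on which $\beta$ and $\lambda$ are additive coordinates. We may enlarge $S$ to a complement of $E$ in $U_1$. Then $S$ is the graph of an $\F_p$-linear function $\lambda=\lambda(\beta)$ on $\F_q$.

We first show that the derivation $\nabla=Z\partial_X+X\partial_Y$ satisfies
\begin{equation}\label{nabla}
\rk(\nabla^{p-1}\mid Q_\delta)=\tfrac1p\dim Q_\delta\qquad\textrm{for }\delta\in\{p-2,\,p-1,\,2p-2,\,2p-1\}.
\end{equation}
Multiplication makes $Q_\delta$ dual to $Q_{3p-3-\delta}$, and $\nabla$ is skew-adjoint. So we may take $\delta\in\{p-2,p-1\}$, and then $Q_\delta=\cP_\delta$. As $\nabla^p=0$, it suffices to show that $\dim\ker\nabla=\dim\cP_\delta/p$. Put $Z=1$. In the variables $x$ and $\theta=2y-x^2$ we have $\nabla=\partial_x$. An element of the kernel has degree at most $2\delta<2p$ in $x$, so it is $f_0(\theta)+x^pf_1(\theta)$. The two summands are its even and odd parts in $x$, so each has total degree at most $\delta<p$ in $x,y$. Thus $f_1=0$ and $\deg f_0\le\delta/2$. The kernel has dimension $\lfloor\delta/2\rfloor+1=\dim\cP_\delta/p$, which proves \eqref{nabla}.

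Give $Z,X,Y$ the weights $0,1,2$, and grade the tensor product $L_c$ by the sum of the weights of its $n$ factors. Consider a matrix entry of $u_{\beta,\beta^2/2+\lambda(\beta)}$ on $L_c$ which lowers the weight by $m$. As a function of $\beta$, it is a linear combination of the products
$$\prod_{i=0}^{n-1}\big(\beta^{p^i}\big)^{r_i}\big(\lambda(\beta)^{p^i}\big)^{r_i'},\qquad\sum_i(r_i+2r_i')=m.$$
A product of fewer than $n(p-1)$ functions which are $\F_p$-linear has sum zero over $\F_q$. Hence $\sum_{\sigma\in S}\sigma$ lowers weights by at least $n(p-1)$.

Let $m=n(p-1)$. A product with some $r'_i>0$ has too few factors. So has a product with some $r_i\ge p$, because $(\beta^{p^i})^p$ is itself linear. The only product left has all $r_i=p-1$, and its sum is $\sum_\beta\beta^{q-1}=-1$. On each $Q_\delta$, the coefficient of $\beta^{p-1}$ in $u_{\beta,\beta^2/2}$ is $\nabla^{p-1}/(p-1)!$. So the leading homogeneous component of $\sum_{\sigma\in S}\sigma$ is $\pm\nabla^{p-1}\otimes\cdots\otimes\nabla^{p-1}$. By \eqref{nabla} it has rank $\dim L_c/q$. The rank of $\sum_{\sigma\in S}\sigma$ is at least as large, and (P2) applies.
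\end{proof}

\begin{theorem}\label{main}
Let $G\le\Gamma$. Suppose that $q$ is odd and $G$ contains no elations, or that $q$ is even and $4\nmid|G|$. For $c\in\cR$ put
$$m_c=\mu_G(\chi_c)-\frac{\epsilon_c}2,\qquad
\epsilon_c=\begin{cases}1&\textrm{if $q$ and $|G|$ are even and $d$ divides $1+\sum_{i=0}^{n-1}c_i2^i$,}\\0&\textrm{otherwise,}\end{cases}$$
where $\chi_c$ is given by \eqref{chic} and, for $q$ and $|G|$ even, $2d=|N|$ is the order of the centralizer in $G$ of an involution.
\begin{itemize}
\item[(i)] $\D(\cH_q/G)\cong\bigoplus_{c\in\cR}D_c^{m_c}$. In particular $g(\cH_q/G)=\sum_{c\in\cR}\ell(c)m_c$.
\item[(ii)] If $g(\cH_q/G)\ge2$, then $\Jac(\cH_q/G)\cong\prod_{c\in\cR}A_c^{m_c}$.
\item[(iii)] The hypothesis holds for every subgroup of $\cM_1$, for every $q$.
\end{itemize}
\end{theorem}

\begin{proof}
{\it (i)}: suppose that $G$ contains no elations. Then each $L_c$ is projective over $\K G$, trivially if $p\nmid|G|$ and by Lemma \ref{free} otherwise. The claim follows from Lemmas \ref{inv} and \ref{graded}, since $\dim L_c^G=\mu_G(\chi_c)$ by (P3).

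In the remaining case $q$ is even and $S=\langle\iota\rangle$ has order $2$. Then $N=S\times C$ is the centralizer of $\iota$ in $G$, and $d\mid q+1$. Since $T$ is transitive on $E\setminus\{1\}$, the group $N$ is determined up to conjugacy by $d$. So we may use the model \eqref{M1}, with $\iota$ interchanging $X$ and $Y$ and $C=\{\diag(1,1,\zeta)\mid\zeta^d=1\}$. Now $N$ preserves the grading, and $\D^N$ is graded by the $\D[c]^N$.

The involution $\iota$ permutes the eigenlines $We_{\mathbf k}$ and preserves the $q$ lines with $k_1=k_2$. Its trace is $-q$ by \eqref{chi}, so it acts as $-1$ on each of them. For $c_0=1$, exactly one of these lines lies in $\D[c]$: the digit sums $\delta_i=1-c_i+2c_{i+1}$ force the $i$-th digits of $k_1$ and $k_3$ to be $c_{i+1}$ and $1-c_i$. On this line $\diag(1,1,\zeta)$ acts as $[\zeta]^{k_3+1}$, and $k_3+1\equiv-(1+\sum c_i2^i)\pmod{q+1}$. Averaging traces over $N$ gives $\rk\D[c]^N=\mu_N(\chi_c)-\epsilon_c/2$. By Proposition \ref{red} and Lemma \ref{graded}, $\D^G$ is graded with ranks $m_c$.

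{\it (ii)}: apply Lemma \ref{AV}.

{\it (iii)}: we have $\cM_1\cong(C_{q+1}\times C_{q+1})\rtimes\mathbf S_3$. Its order is prime to $p$ if $p\ge5$, and not divisible by $4$ if $p=2$. If $p=3$, an element of order $3$ permutes the vertices of the triangle cyclically. It is not an elation, since the orbits of an elation are collinear.
\end{proof}

\begin{remark}
For $G$ as in Theorem {\rm\ref{main}}, the largest power of $2$ dividing $n$ divides $g(\cH_q/G)$, since it divides every $\ell(c)$. When $n$ is a power of $2$, the analogous property of the direct factors of $\Jac(\cH_q)$ is in {\rm\cite{PW}}. If $G$ contains no elations, then $a(\cH_q/G)=\mu_G(\alpha)$.
\end{remark}

\section{$G$ stabilizes a point $P\in\PG(2,q^2)\setminus\cH_q$}\label{sec:pole}

Here $q$ is arbitrary and $G\le\cM_2$. By Theorem \ref{main} we may assume that $p$ divides $|G|$. We use the model \eqref{M2} with $P=(1,0,0)$. Then $E$ is a Sylow $p$-subgroup of $\cM_2$, so $S\le E$ and $v=0$. Fix $\vartheta\ne0$ with $\vartheta^q=-\vartheta$, and put $z_\gamma=u_{0,\vartheta\gamma}$ for $\gamma\in\F_q$. Thus $S=\{z_\gamma\mid\gamma\in\Lambda\}$ for an additive subgroup $\Lambda$ of $\F_q$.

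Let $I$ be the set of integers $k$ with $0<k<q^2-1$ and $(q+1)\nmid k$. Write $k=k_0+qk_1$ with $0\le k_0,k_1\le q-1$, so that $k_0\ne k_1$. Put $h(k)=1$ if $k_0>k_1$ and $h(k)=0$ otherwise. Let $k'\in I$ be defined by $pk'\equiv k\pmod{q^2-1}$, and let $s(j)$ be the sum of the $p$-adic digits of $j$.

Let $\pi^{p-1}=-p$ and $\LL=W[1/p](\pi)$. Define functions $f_k:\F_{q^2}^*\to\LL$ by
$$f_k(u)=\pi^{-\rho(k)}[u]^k,\qquad\rho(k)=s(k_1)+h(k),$$
and make $\bigoplus_{k\in I}Wf_k$ a Dieudonn\'e module by setting
$$Vf_k=(-p)^{1-h(k')}f_{k'},\qquad F=pV^{-1}.$$
Let $\Tr:\F_q\to\F_p$ be the trace. Let $D(\Lambda,d)$ be the set of functions in $\bigoplus_{k\in I,\,d\mid k}Wf_k$ which vanish at every $u$ with $\Tr(u^{-(q+1)}\Lambda)\ne\{0\}$.

These functions come from the Kirillov model of the discrete series, whose lattices in $\D$ were studied by Haastert and Jantzen \cite{HJ}.

\begin{theorem}\label{pole}
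Let $G\le\cM_2$ have order divisible by $p$. Then $\D(\cH_q/N)\cong D(\Lambda,d)$. Moreover, $\D(\cH_q/G)$ is determined up to isomorphism by
$$\D(\cH_q/G)\oplus\bigoplus_{c\in\cR}D_c^{\,\mu_N(\chi_c)-\mu_G(\chi_c)}\cong D(\Lambda,d).$$
\end{theorem}

\begin{proof}
Let $\zeta_p\in\mathbb Q_p(\pi)$ be a primitive $p$-th root of unity, and put $\psi(\gamma)=\zeta_p^{\Tr\gamma}$. Extend $\varphi$ to $\LL$ by $\varphi(\pi)=\pi$. The group $E\rtimes T$ acts on functions $\F_{q^2}^*\to\LL$ by
$$(t_af)(u)=f(au),\qquad(z_\gamma f)(u)=\psi(\gamma u^{-(q+1)})f(u).$$
We construct an equivariant isomorphism of Dieudonn\'e modules $\D\cong\bigoplus Wf_k$. The first claim then follows from Lemma \ref{inv}. The second follows from Proposition \ref{red} and the Krull--Schmidt theorem, which applies because the endomorphism rings are finite $\Z_p$-algebras.

{\it Step 1: the representation.} Write $k\in I$ as $b+(q+1)j$ with $1\le b\le q$ and $0\le j\le q-2$. If $b+j\le q-1$, then $h(k)=1$ and $k_1=j$, and $t_a$ multiplies the holomorphic differential $x^{b-1}y^jdx$ by $a^k$. Otherwise $h(k)=0$ and $k_1=j+1$; these $k$ are the negatives of the previous ones modulo $q^2-1$. So $\D=\bigoplus_{k\in I}We_k$, with
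$$t_ae_k=[a]^ke_k,\qquad Ve_k\in p^{1-h(k')}W^*e_{k'}.$$
Let $\cF_b$ be the $\LL$-span of the $f_k$ with $k\equiv b\pmod{q+1}$. The $\LL$-span of the corresponding $e_k$ is a representation of $E\rtimes T$ of dimension $q-1$. It has no $E$-invariants, since $\cH_q/E$ is rational. As $T$ permutes the nontrivial characters of $E$ transitively, each of them occurs once. So this representation is absolutely irreducible, and is induced from the character $z_\gamma t_a\mapsto\psi(\gamma)[a]^b$ of the subgroup $a^{q+1}=1$. The same holds for $\cF_b$, and we identify the two. Then $e_k=\xi_kf_k$ with $\xi_k\in\LL^*$.

{\it Step 2: the operator $V$.} The $2n$ digits of $k'$ are a cyclic shift of those of $k$. Hence $s(k'_1)=s(k_1)-\res{k_1}+\res{k_0}$. Also $h(k')=1$ if and only if the integer $m=\res{k_1}-\res{k_0}+h(k)-1$ is non-negative. From $b=k_0-k_1+(q+1)(1-h(k))$ we get $-b\equiv m\pmod p$. Since $-p\le m<p$, this gives $\res{-b}=m+p(1-h(k'))$. Therefore
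$$\res{-b}+\rho(k')-\rho(k)=(p-1)(1-h(k')).$$
So the operator defined above on the $f_k$ is the map $f\mapsto\pi^{\res{-b}}\varphi^{-1}\circ f$ on $\cF_b$, and it commutes with $E\rtimes T$. By Schur's lemma, the operator $V$ of $\D$ is $\theta_b$ times this map, for some $\theta_b\in\LL^*$. Thus
\begin{equation}\label{xi}
\xi_{k'}\in\theta_b\,\varphi^{-1}(\xi_k)\,W^*.
\end{equation}
Let $\tilde k=k_1+qk_0$. This is the $n$-th iterate of $k\mapsto k'$, and $h(\tilde k)=1-h(k)$. If $k\equiv l\pmod{q+1}$, then \eqref{xi} gives
\begin{equation}\label{swap}
\xi_{\tilde k}/\xi_{\tilde l}\in\varphi^{-n}(\xi_k/\xi_l)\,W^*.
\end{equation}

{\it Step 3: the lattice.} For $1\le j\le q-2$ put $g_j=\sum_{\gamma\in\F_q^*}[\gamma]^{-j}z_\gamma\in W[E]$. It multiplies a function by $[u]^{-(q+1)j}\sum_\gamma[\gamma]^{-j}\psi(\gamma)$. By the Gross--Koblitz formula \cite{GK}, this Gauss sum lies in $\pi^{s(j)}\Z_p^*$. Let $k=b+(q+1)j$ with $b\le q-1$ and $j\ge1$. Then $\rho(b)=1$, and $\rho(k)=s(j)+1$ whenever $h(k)=1$ or $p\nmid k_1$. Hence
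\begin{equation}\label{gj}
g_je_k\in(\xi_k/\xi_b)\,W^*e_b\qquad\textrm{if }h(k)=1\textrm{ or }p\nmid k_1.
\end{equation}

If $h(k)=1$, then $g_j(x^{b-1}y^jdx)=-\vartheta^jx^{b-1}dx\ne0$, so $\xi_k/\xi_b\in W^*$. Together with \eqref{swap}, this shows that $\xi_k/\xi_l\in W^*$ whenever $k\equiv l\pmod{q+1}$ and $h(k)=h(l)$.

Suppose that $h$ takes both values on the class of $b$, that is, $2\le b\le q-1$. For $j=q-2$ we have $h(k)=0$ and $k_1=q-1$, so \eqref{gj} gives $\xi_k/\xi_b\in W$. Thus $\xi_k/\xi_l\in W$ for all $k\equiv l\pmod{q+1}$ with $h(k)=0$ and $h(l)=1$. Applying this to $\tilde l,\tilde k$ and using \eqref{swap}, we get $\xi_l/\xi_k\in W$ as well.

We may therefore rescale the identification on each $\cF_b$ so that all $\xi_k$ lie in $W^*$. Then $\D=\bigoplus Wf_k$, and $\theta_b\in W^*$ by \eqref{xi}. The map $z\mapsto\varphi^{-r}(z)/z$ is surjective on $W^*$ for every $r\ge1$. So a further rescaling by units, along each cycle of $b\mapsto b/p\pmod{q+1}$, makes every $\theta_b$ equal to $1$.
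\end{proof}

\section{$G$ is an arbitrary subgroup of $\PGU(3,q)$}\label{sec:all}

We keep the model \eqref{M2}.

\subsection{The Dieudonn\'e module}

If $n=1$, then $\Car=0$ on $\cH_q$, so every quotient is superspecial and its Dieudonn\'e module depends only on the genus. Let $n\ge2$. Fix an element $u_0=u_{1,\gamma_0}\in U$, and with $\chi$ as in \eqref{chi} define
$$\kappa(\sigma)=\sum_{a\in\F_{q^2}^*}[a]^{-1}\chi(t_a\sigma),\qquad\sigma\in\Gamma.$$

\begin{theorem}\label{all}
Let $n\ge2$ and $G\le\Gamma$. Then $\D(\cH_q/G)$ is isomorphic to the module of $W$-valued functions on $\Gamma$ which lie in the $W[1/p]$-span of the functions $\sigma\mapsto\sum_{g\in G}\kappa(\sigma g\tau)$, $\tau\in\Gamma$, with
$$(Vf)(\sigma)=\varphi^{-1}\Big(\sum_{a\in\F_{q^2}^*}[a]^{-p}f(u_0t_a\sigma)\Big),\qquad F=pV^{-1}.$$
\end{theorem}

\begin{proof}
Let $e_k$ be as in Section \ref{sec:pole}. We first show that a $\Gamma$-submodule $M$ of $\D/p\D$ which does not contain $e_1$ is zero. Being stable under $T$, $M$ is spanned by some of the $e_k$. The coefficient of $dx$ in $u_0(x^iy^jdx)$ is $\gamma_0^j\ne0$, so $M\cap H^0(\cH_q,\Omega)=0$. By \eqref{gj}, $M$ also contains no $e_k$ with $p\nmid k_1$ and $k\not\equiv q\pmod{q+1}$.

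Let $M^\perp\subseteq\cP_{q-2}$ be the annihilator of $M$. It is stable under $\Gamma$ and spanned by monomials. The monomial $X^iY^jZ^l$ is dual to the vector $e_k$ with $k_1=q-1-j$ and $k\equiv q-i\pmod{q+1}$. So it lies in $M^\perp$ if $i\ne0$ and $j\not\equiv-1\pmod p$. Interchanging $Y$ and $Z$ is an automorphism of $\cH_q$, so the same holds with $l$ in place of $j$. Since $i+j+l\equiv-2\pmod p$, this covers every monomial with $p\nmid i$. If $p\mid i$, we may assume by symmetry that $l\ge1$. Then $X^iY^jZ^l$ occurs with coefficient $i+1\neq0$ in $u_0(X^{i+1}Y^jZ^{l-1})$. Hence $M^\perp=\cP_{q-2}$ and $M=0$.

It follows that every nonzero subrepresentation of $\D[1/p]$ contains $e_1$. So $\D[1/p]$ is irreducible, by Maschke's theorem.

For $m\in\D[1/p]$ let $f_m(\sigma)$ be the coefficient of $e_1$ in $\sigma m$. By the first part, $m\mapsto f_m$ is injective modulo $p$ on $\D$. So it is injective, and $f_m$ is $W$-valued exactly when $m\in\D$. The operator $\sum_a[a]^{-k}t_a$ is $q^2-1$ times the projection onto $We_k$, so $\kappa=(q^2-1)f_{e_1}$. By irreducibility, the vectors $\sum_{g\in G}g\tau e_1$ span $\D[1/p]^G$. Thus $m\mapsto f_m$ identifies $\D^G$ with the stated module.

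It remains to identify $V$. Since $Ve_p\in W^*e_1$, the value $f_{Vm}(\sigma)$ is a fixed unit times $\varphi^{-1}$ of the coefficient of $e_p$ in $\sigma m$. As $n\ge2$, $e_p$ reduces to a nonzero multiple of $x^{p-1}dx$, so the coefficient of $e_1$ in $u_0e_p$ is a unit. Hence the coefficient of $e_p$ in $\sigma m$ is a fixed unit times $\sum_a[a]^{-p}f_m(u_0t_a\sigma)$. This proves the formula up to a constant in $W^*$, which is removed by rescaling $m\mapsto f_m$.
\end{proof}

\subsection{The $a$-number}

Groups without elations are covered by Theorem \ref{main}. For $0\le w\le n$ and $d\geq1$, let $\nu_w(d)$ be the number of pairs of integers $i,j\ge0$ such that
$$i+p^w(j+1)\le q-1,\qquad\res i+\res j\le p-2,\qquad d\mid i+1+(q+1)j.$$

\begin{theorem}\label{anumber}
Let $G\le\Gamma$ contain an elation, let $v,w,d$ be as in Section {\rm\ref{sec:prel}}, and put $\omega=\gcd(d,q+1)$.
\begin{itemize}
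\item[(i)] Suppose that $v<w$, or $v+w<n$, or $w=n$; the first condition holds whenever $G\le\cM_2$. Then
\begin{align*}
a(\cH_q/G)={}&\mu_G(\alpha)+\nu_w(d)-\nu_0(d)+\Big(1-\frac1{p^w}\Big)\frac{\omega\,\nu_0(\omega)}{d}\\
&-\frac1d\Big(1-\frac1{p^v}\Big)\Big(\nu_w(1)-\frac{\nu_0(1)}{p^w}\Big).
\end{align*}
\item[(ii)] In all other cases $g(\cH_q/G)<q/2$, and either $G$ fixes a point of $\cH_q$ or $\cH_q/G$ is rational.
\end{itemize}
\end{theorem}

We first study $\cY=\cH_q/(S\cap E)$. Let $B$ be the additive polynomial of degree $p^w$ with $B'=1$ whose roots are the $\gamma$ with $u_{0,\gamma}\in S$, and put $\eta=B(y)$. The function field of $\cY$ is $\K(x,\eta)$. The functions $x$ and $\eta$ have a single pole, of orders $p^{n-w}$ and $q+1$, and the divisor of $dx$ is supported at that point. By \eqref{genusS}, $2g(\cY)=q(p^{n-w}-1)$. It follows that the differentials
\begin{equation}\label{basis}
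x^i\eta^j\,dx,\qquad i,j\ge0,\quad i+p^w(j+1)\le q-1,
\end{equation}
are holomorphic. They are independent and there are $g(\cY)$ of them, so they form a basis.

Let $K$ be the kernel of $\Car$ on $H^0(\cY,\Omega)$. The Cartier operator commutes with pull-back, and $\partial_yf(\eta)=f'(\eta)$. So Proposition \ref{herm}{\it (iii)} with $r=1$ shows that $K$ is spanned by the differentials \eqref{basis} with $\res i+\res j\le p-2$.

\begin{lemma}\label{Kfree}
Let $w\geq1$. If $v<w$ or $v+w<n$, then $K$ is free over $\bar S=S/(S\cap E)$.
\end{lemma}

\begin{proof}
We use the following observation. Suppose that $\bar S$ acts faithfully by translations on a polynomial ring in one variable. The polynomials of degree less than $p^v$ form the regular module, by evaluation on an orbit. Multiplying by powers of an invariant of degree $p^v$, we see that the polynomials of degree less than any given multiple of $p^v$ form a free module.

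The group $\bar S$ acts on the polynomial ring $\K[x,\eta]$ by $x\mapsto x+\beta$ and $\eta\mapsto\eta+B(\beta^qx+\gamma)$. It preserves the span of the monomials in \eqref{basis}, so we may regard $K$ as a submodule of this ring. Put $\xi=x^p$ and $\theta=\eta^p$, with weights $1$ and $p^w$. Let $R_m$ be the module of polynomials in $\xi,\theta$ of weight at most $m$.

Write the elements of $K$ as $\sum x^i\eta^jf_{ij}(\xi,\theta)$ with $i+j\le p-2$. Since $B(\beta^qx+\gamma)-\beta^qx\in\K[\xi]$, the lexicographic order on $(j,i)$ gives a filtration of $K$ by submodules. Its quotients are the modules $R_m$ with
$$m=q/p-(j+1)p^{w-1}-1,\qquad0\le j\le p-2.$$
It suffices to prove that these are free.

Let $v<w$. Filter $R_m$ by the degree in $\theta$. The nonzero quotients consist of the polynomials in $\xi$ of degree less than $m+1-lp^w$, for some $l\geq0$. This number is divisible by $p^{w-1}$, hence by $p^v$, so the quotients are free.

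Let $v+w<n$, and put $e=p^{v+w}$, a divisor of $q/p$. The invariant $\Theta=\prod_{\sigma\in\bar S}\sigma(\theta)$ has weight $e$ and is monic of degree $p^v$ in $\theta$. Let $R'$ be the module of all polynomials of degree less than $p^v$ in $\theta$, and put $R'_t=R'\cap R_t$. Division by $\Theta$ gives $R_m=\bigoplus_{l\ge0}\Theta^lR'_{m-le}$. Since $0<(j+1)p^{w-1}+1\le p^w$, each $m-le$ is either negative or at least $e-p^w$.

For $t\ge e-p^w$, the module $R'_t/R'_{t-1}$ has the basis $\xi^t(\theta/\xi^{p^w})^l$, $0\le l<p^v$. The group acts on it by translating $\theta/\xi^{p^w}$ by a nonzero constant times $\beta^{qp^{w+1}}$, so it is free. Hence $R'/R'_t$ is free, and $R'_t$ is a direct summand of $R'$. Finally $R'$ is free, because it has a filtration with quotients $\K[\xi]$. So $R'_t$ is projective, hence free.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{anumber}}]
{\it (i)}: the cover $\cY\to\cH_q/S$ ramifies only at infinity, where it is totally ramified. By \eqref{genusS} the different exponent is $2p^v-2$. So an invariant holomorphic differential on $\cY$ descends to a differential with at most one pole, which is simple. By the residue theorem it has no pole. As $C$ is tame, we obtain $a(\cH_q/N)=\dim K^{\bar S\rtimes C}$.

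The module $K$ is projective over $\bar S\rtimes C$: it is zero if $w=n$, and otherwise Lemma \ref{Kfree} applies. An element $t_a\in C$ normalizes $S\cap E$, so it multiplies $\eta$ by $a^{q+1}$ and $x^i\eta^jdx$ by $a^{i+1+(q+1)j}$. Thus $\dim K=\nu_w(1)$ and $\dim K^C=\nu_w(d)$. The elements of order prime to $p$ in $\bar S\rtimes C$ are the identity and $p^v$ conjugates of each nontrivial element of $C$. Hence (P3) gives
$$a(\cH_q/N)=\frac{\nu_w(1)+p^v\big(d\,\nu_w(d)-\nu_w(1)\big)}{p^vd}.$$

In $N$, a nontrivial element $t_a\in C$ has $p^v$ conjugates if $a^\omega=1$, and $p^{v+w}$ conjugates otherwise. By Proposition \ref{herm}, the sum of $\alpha$ over the subgroup of $T$ of order $l$ is $l\,\nu_0(l)$. Therefore
$$\mu_N(\alpha)=\frac{\nu_0(1)+p^v\big(\omega\,\nu_0(\omega)-\nu_0(1)\big)+p^{v+w}\big(d\,\nu_0(d)-\omega\,\nu_0(\omega)\big)}{p^{v+w}d}.$$
Substituting both values in Proposition \ref{red} gives the formula.

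{\it (ii)}: now $|S|\ge q$, so $g(\cH_q/G)\le g(\cH_q/S)<q/2$ by \eqref{genusS}. If $G\ne N$, the orbit of $P_\infty$ has at least $|S|+1$ points. By Theorem \ref{types}, the different of $\cH_q\to\cH_q/G$ then has degree at least $2(|S|^2-1)>2g(\cH_q)-2$, and the quotient is rational.
\end{proof}

\section{Quotients with the same genus and different Jacobians}\label{sec:ex}

Let $q=27$. Then $\cR$ has two elements, with periods $10$ and $111000$. They give an elliptic curve $A_1$ and a threefold $A_3$, both of $a$-number $1$. Table \ref{table1} applies Theorem \ref{main} to some subgroups of $\cM_1$ in the model \eqref{M1}. Here $\mathbf A_3$ and $\mathbf S_3$ permute the coordinates, and $\zeta$ has order $7$. The two groups of order $7$ contain no homologies, so they have the same parameters in \cite[Theorem 3.1]{DVMZ}.

\begin{table}[H]
\centering
\caption{Jacobians of some quotients of $\cH_{27}$}\label{table1}
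\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline $G$ & $g$ & $\Jac(\cH_{27}/G)$ & $a$\\
\hline $1$ & $351$ & $A_1^{27}\times A_3^{108}$ & $135$\\
\hline $\langle\diag(-1,1,1)\rangle$ & $169$ & $A_1^{13}\times A_3^{52}$ & $65$\\
\hline $\mathbf A_3$ & $117$ & $A_1^{9}\times A_3^{36}$ & $45$\\
\hline $\mathbf S_3$ & $52$ & $A_1^{4}\times A_3^{16}$ & $20$\\
\hline $\langle\diag(\zeta,\zeta^{-1},1)\rangle$ & $51$ & $A_1^{3}\times A_3^{16}$ & $19$\\
\hline $\langle\diag(\zeta,\zeta^2,\zeta^4)\rangle$ & $51$ & $A_1^{6}\times A_3^{15}$ & $21$\\
\hline $\langle\diag(\zeta,\zeta^2,\zeta^4)\rangle\rtimes\mathbf A_3$ & $17$ & $A_1^{2}\times A_3^{5}$ & $7$\\
\hline
\end{tabular}
\end{table}

We end by showing that no formula of the kind given in Theorems \ref{main} and \ref{anumber} holds for all $G$. Call two subgroups \emph{equivalent} if they meet each conjugacy class of $\Gamma$ in the same number of elements. The sets $E\setminus\{1\}$ and $U\setminus E$ are conjugacy classes of $U\rtimes T$. So two subgroups of $U$ with the same $v$ and $w$ are equivalent.

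\begin{proposition}\label{noEO}
For every $p$ and every even $n\ge4$, the group $\cM_2$ has two equivalent subgroups of order $p^2$ whose quotient curves have different Ekedahl--Oort types.
\end{proposition}

\begin{proof}
For $S\le E$ of order $p^2$, write $B(y)=y+ty^p+t'y^{p^2}$. We have $t=0$ exactly when the roots of $B$ form a vector space over $\F_{p^2}$. As $\F_{p^2}$ is a proper subfield of $\F_q$, both $t=0$ and $t\ne0$ occur.

In \eqref{basis}, write $q-1-i=p^2l+s$ with $0\le s<p^2$. By Proposition \ref{herm}{\it (iii)}, the rank of $\Car^2$ on $\cH_q/S$ is the sum, over $0\le s<p^2$ and $0\le l<q/p^2$, of the ranks of the maps
$$f\longmapsto\textrm{coefficient of }\varepsilon^s\textrm{ in }f(\eta+\varepsilon+t\varepsilon^p),\qquad f\in\K[\eta],\quad\deg f<l.$$
Rescaling $\eta$ and $\varepsilon$ shows that each of these ranks is constant for $t\in\K^*$. By semicontinuity it is at least the rank for $t=0$. For $s=p$ and $l=2$ the map sends $1$ to $0$ and $\eta$ to $t$, so the inequality is strict. Hence the rank of $\Car^2$ distinguishes the two cases.
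\end{proof}

\begin{proposition}\label{noa}
For every odd $p$ and every odd $n\ge3$, the group $U$ has two equivalent subgroups whose quotient curves have different $a$-numbers.
\end{proposition}

\begin{proof}
For $\vartheta\ne0$ with $\vartheta^q=-\vartheta$, put
$$t=\sum_{i=0}^{n-1}x^{p^i},\qquad z=\sum_{i=0}^{n-1}\big(\vartheta(2y-x^2)\big)^{p^i}.$$
Then $t^p-t=x^q-x$ and $z^p-z=\vartheta(t^p-t)^2$. The group $U_1$ in the proof of Lemma \ref{free} has fixed field $\K(x^q-x)$, and it acts by $t\mapsto t+\Tr\beta$ and $z\mapsto z+2\Tr(\vartheta\lambda)$. So $\K(t,z)$ is the fixed field of the subgroup $G_\vartheta$ defined by $\Tr\beta=\Tr(\vartheta\lambda)=0$. All these groups have $v=w=n-1$.

With $z_1=z-\vartheta^{1/p}t^2$, the quotient $\cH_q/G_\vartheta$ is the non-singular plane curve
$$z_1^p-z_1=-2\vartheta\,t^{p+1}+\delta t^2,\qquad\delta=\vartheta+\vartheta^{1/p}.$$
Since $n$ is odd, $p-1$ of the $q-1$ choices of $\vartheta$ give $\delta=0$. In that case the curve is isomorphic to $\cH_p$, and $\Car=0$.

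Let $\delta\ne0$. The second derivative of $z_1$ with respect to $t$ is the constant $-2\delta$. So the $(p-1)$-th derivative of $z_1^{(p-1)/2}$ is $(p-1)!\,(-\delta)^{(p-1)/2}\ne0$. Therefore the holomorphic differential $z_1^{(p-1)/2}dt$ is not exact, and $\Car\ne0$.
\end{proof}

The dependence of the Cartier operator on the coefficient of $t^2$, used in the last step, was observed for van der Geer--van der Vlugt curves in \cite{ATV}.

\end{document}
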